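\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\lev}{\mathcal{L}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\s}{\,\big|\,}

\begin{document}

\title{On a short proof of the general Kac-Rice formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a $C^1$ random field from an open subset of $\R^D$ to $\R^d$, with $D\ge d$. Armentano, Aza\"is and Le\'on proved the Kac-Rice formula for the $(D-d)$-dimensional Hausdorff measure of $X^{-1}(u)$, at every level $u$, assuming only bounded continuous densities and continuous conditional laws. We give a short proof under the same hypotheses. In each small cube we measure the level set by its Hausdorff content. This functional is bounded, and it is continuous at almost every translate of any linear map, singular or not. One argument then covers all $D\geq d$. It needs no Bulinskaya lemma, no area or co-area formula, no rectifiability and no integral geometry. We end with the formula for Borel weights and with the Gaussian case.
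\end{abstract}

\maketitle

\section{Introduction and motivation}

\subsection{Earlier proofs of the Kac-Rice formula}

The formula of Kac \cite{Kac} and Rice \cite{Rice} gives the mean size of a level set in terms of the law of the field and its derivative at one point. For almost every level it follows from the area and co-area formulas, as shown by Brillinger \cite{Brillinger} and Z\"ahle \cite{Zahle}. The difficulty is to reach a prescribed level. The monographs \cite{AT,AW,BLL} do this under various sets of conditions.

Stecconi \cite{Stecconi} treats discrete level sets. He obtains one inequality from the formula for almost every level, and the other from Lebesgue's differentiation theorem. Mathis and Stecconi \cite{MS} deduce the case $D>d$ from the case $D=d$ by means of auxiliary Gaussian fields. Both papers assume that the level is almost surely (a.s.) a regular value.

The theorem of Armentano, Aza\"is and Le\'on \cite[Theorem 2.1]{AAL} makes no such assumption. Their proof, the only one we know at this level of generality, has three stages.
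\begin{itemize}
\item A Bulinskaya-type lemma, proved with packings and local time, shows that the irregular points of the level set are negligible. The level set is therefore rectifiable.
\item For $D=d$, the area formula is applied to a tapered count of the roots, and both sides are shown to be continuous in the level. This uses the stability of the number of roots, and another lemma that excludes roots on the boundary.
\item The case $D>d$ is reduced to $D=d$ by Crofton's formula for rectifiable sets. The resulting integral over the Grassmannian is evaluated with Gaussian determinants.
\end{itemize}

Our purpose is to replace these stages by a single limit computation. We write the measure of the level set as a limit, from below, of sums of Hausdorff contents over small cubes. On a small cube the field is close to an affine map, and for affine maps the formula is Fubini's theorem. Irregular points need no estimate of their own: if a linear map $A$ is not onto, then for almost every $w$ the map $x\mapsto w+Ax$ has no zero in the unit cube, and neither has any map close to it.

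\subsection{Sources of the method}

When $D=d$, the content records only whether a cube contains a root. Counting occupied cells in place of points is the classical idea behind Korolyuk's theorem and the discretization of crossings; see \cite{CL,Leadbetter}. Small sets also give the lower bound in \cite{Stecconi}, and mean densities of rectifiable random sets have been approximated by hitting probabilities of small balls; see \cite{Villa}.

The devices we use from geometric measure theory are standard. For sums over fine partitions see \cite[\S 2.10]{Federer}. The upper semicontinuity of the content under blow-up is familiar from Federer's dimension reduction \cite{Federer70}. Our average over translated cubes resembles the integral-geometric sandwich of Nazarov and Sodin \cite{NS}. The contraction in Section \ref{sec:det} is that of the inverse function theorem, also used in \cite[Proposition 4.1]{AAL}; we need only the existence of a root. What we believe to be new is the use of the content as the counter in the Kac-Rice formula, through Proposition \ref{p:affine}.

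\section{Main results}

Let $T\subset\R^D$ be open, let $1\le d\le D$, and put $m=D-d$. For a random field $X:T\to\R^d$, a level $u\in\R^d$ and a Borel set $B\subset T$, write
\[
\lev_u(B)=\{t\in B: X(t)=u\}.
\]
For a linear map $A:\R^D\to\R^d$, let $\|A\|$ be its operator norm and $J(A)=\sqrt{\det(AA^\top)}$. We set $\Delta(t)=J(X'(t))$.

Lebesgue measure on $\R^\ell$ is $\lambda_\ell$, and $\alpha_\ell$ is the volume of the unit ball; $\lambda_0$ is the counting measure and $\alpha_0=1$. For $E\subset\R^D$ and $0<\delta\le\infty$, let
\begin{equation}\label{e:pre}
\sigma_m^\delta(E)=\inf\sum_i\alpha_m r_i^m ,
\end{equation}
where the infimum runs over the finite or countable coverings of $E$ by open balls with radii $r_i<\delta$. The \emph{Hausdorff measure} and the \emph{Hausdorff content} of $E$ are
\[
\sigma_m(E)=\lim_{\delta\downarrow0}\sigma_m^\delta(E),\qquad \kappa(E)=\sigma_m^\infty(E).
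\]
We cover by balls, as in \cite{AAL}; Remark \ref{r:haus} deals with the other convention. We take two basic facts about $\sigma_m$ as known: it is a measure on the Borel sets, and on an affine $m$-plane it is the Lebesgue measure of that plane \cite[2.10.1, 2.10.35]{Federer}.

The proof rests on two deterministic statements. Let $I=[0,1]^D$. The first statement recovers the measure of any compact set from contents in small cubes.

\begin{prop}\label{p:cubes}
For every compact set $K\subset\R^D$ and every $\eps>0$,
\[
\sigma_m^{\eps\sqrt D}(K)\ \le\ \eps^{-D}\int_{\R^D}\kappa\big(K\cap(t+\eps I)\big)\,dt\ \le\ \sigma_m(K).
\]
\end{prop}

The second concerns a single cube. Give $C^1(I,\R^d)$ the norm $\|g\|_{C^1}=\sup_I|g|+\sup_I\|g'\|$, and define on this space
\[
h(g)=\kappa\big(\{x\in I: g(x)=0\}\big).
\]
Whatever the zero set of $g$ looks like, $0\le h(g)\le\kappa(I)<\infty$. This bound is the reason for using $\kappa$ in place of $\sigma_m$.

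\begin{prop}\label{p:affine}
Let $A:\R^D\to\R^d$ be linear, of any rank, and let $a_w(x)=w+Ax$. Then $h$ is continuous at $a_w$ for almost every $w\in\R^d$, and
\begin{equation}\label{e:affine}
\int_{\R^d}h(a_w)\,dw=J(A).
\end{equation}
\end{prop}

We now state the theorem of \cite{AAL}. Let $\CC=C^1(T,\R^d)$, with the topology of uniform convergence of functions and derivatives on compact sets. This space is separable and metrizable, and its Borel $\sigma$-algebra is generated by the evaluations. The probability space is taken complete, and $0\cdot\infty=0$.

\begin{thm}[Kac-Rice formula]\label{t:main}
Let $X:T\to\R^d$ be a random field such that:
\begin{enumerate}
\item[(i)] $X\in\CC$ a.s.;
\item[(ii)] each $X(t)$ has a continuous density $p_{X(t)}$, and for every compact $K\subset T$,
\[
C_K:=\sup\{p_{X(t)}(v): t\in K,\ v\in\R^d\}<\infty;
\]
\item[(iii)] for each $t\in T$, the conditional law of $X$ given $X(t)=v$ has a version $P_{t,v}$ that is a probability on $\CC$ for every $v\in\R^d$ and is weakly continuous in $v$.
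\end{enumerate}
Then, for all $u\in\R^d$ and all Borel sets $B\subset T$,
\begin{equation}\label{e:main}
\E\big(\sigma_{D-d}(\lev_u(B))\big)=\int_B\E\big(\Delta(t)\s X(t)=u\big)\,p_{X(t)}(u)\,dt .
\end{equation}
\end{thm}

Conditional expectations given $X(t)=v$ are always integrals against $P_{t,v}$. The two sides of \eqref{e:main} may be infinite. The measurability of both integrands comes out of the proof.

\begin{rem}
If (iii) holds for uniform $C^1$ convergence on the whole of $T$, it holds for our coarser topology. Both readings of the hypothesis in \cite{AAL} are thus covered.
\end{rem}

\begin{rem}
The proof uses the bound in (ii) only for $v$ near $u$, and the continuity in (ii) and (iii) only at $v=u$. So it also gives the localized form of the theorem \cite[Remark 1]{AAL}.
\end{rem}

\begin{rem}\label{r:haus}
Hausdorff measure is often defined by allowing in \eqref{e:pre} arbitrary open sets, of diameters $2r_i$. All our statements and proofs hold for that definition too. The only change is in Lemma \ref{l:content}(b), where one uses the isodiametric inequality: a Borel subset of $\R^m$ of diameter at most $2r$ has volume at most $\alpha_mr^m$ \cite[2.10.33]{Federer}.
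\end{rem}

\section{Proof of Propositions \ref{p:cubes} and \ref{p:affine}}\label{sec:det}

By definition, $\kappa$ is monotone, $\kappa\le\sigma_m$, and $\kappa(t+\eps E)=\eps^m\kappa(E)$. We need three more properties.

\begin{lem}\label{l:content}
Let $K\subset\R^D$ be compact.
\begin{enumerate}
\item[(a)] If $K$ lies in an open ball of radius less than $\delta$, then $\kappa(K)=\sigma_m^\delta(K)$.
\item[(b)] If $\pi$ is the orthogonal projection onto an affine $m$-plane $V$, then $\kappa(K)\ge\sigma_m(\pi K)$. In particular, $\kappa(K)=\sigma_m(K)$ when $K\subset V$.
\item[(c)] Let $\Theta$ be a metric space, and let $F\subset\Theta\times K$ be closed, with sections $F_\theta\subset K$. Then $\theta\mapsto\kappa(F_\theta)$ is upper semicontinuous.
\end{enumerate}
\end{lem}

\begin{proof}
(a) A covering that uses a radius $r_i\ge\delta$ costs at least as much as the single given ball.

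(b) A ball of radius $r_i$ projects onto a ball of $V$ of measure $\alpha_mr_i^m$, and the projections of a covering of $K$ cover $\pi K$.

(c) Open balls that cover $F_\theta$ also cover $F_{\theta'}$ for all $\theta'$ near $\theta$. Otherwise, uncovered points of $F_{\theta_k}$, with $\theta_k\to\theta$, would accumulate at an uncovered point of $F_\theta$.
\end{proof}

By (c), $h$ is upper semicontinuous. So is $t\mapsto\kappa(K\cap(t+\eps I))$, and so is the function $(t,f)\mapsto\kappa(K\cap f^{-1}(0)\cap(t+\eps I))$ on $\R^D\times\CC$ when $K\subset T$. Hence all the contents integrated below are Borel functions.

\begin{proof}[Proof of Proposition \ref{p:cubes}]
For any $s$, the cubes $s+\eps k+\eps I$, $k\in\Z^D$, cover $\R^D$. Each lies in an open ball of radius less than $\delta=\eps\sqrt D$. By subadditivity of $\sigma_m^\delta$ and Lemma \ref{l:content}(a),
\[
\sigma_m^{\delta}(K)\le\sum_{k\in\Z^D}\kappa\big(K\cap(s+\eps k+\eps I)\big).
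\]
Averaging over $s\in\eps I$ gives the first inequality. For the second we may assume $\sigma_m(K)<\infty$. Then $\kappa\le\sigma_m$ and Fubini's theorem give
\[
\int_{\R^D}\kappa\big(K\cap(t+\eps I)\big)\,dt\le\int_K\lambda_D(x-\eps I)\,d\sigma_m(x)=\eps^D\sigma_m(K).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:affine}]
If $A$ is not onto, then $J(A)=0$ and almost every $w$ lies outside the range of $A$. For such $w$ we have $\min_I|a_w|>0$, so $h$ vanishes near $a_w$. Both assertions follow.

Now let $A$ be onto, and let $N=(\ker A)^\perp$. The restriction $A|_N$ is invertible and multiplies volumes by $J(A)$. Call its inverse $A^+$. Let $V_w$ be the $m$-plane $\{x\in\R^D:w+Ax=0\}$. If $w=-Az$ with $z\in N$, then $V_w=z+\ker A$. This linear substitution and Fubini's theorem give, for every Borel set $E$,
\[
\int_{\R^d}\sigma_m(V_w\cap E)\,dw=J(A)\,\lambda_D(E).
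\]
By Lemma \ref{l:content}(b), $h(a_w)=\sigma_m(V_w\cap I)$, so the choice $E=I$ proves \eqref{e:affine}. The choice $E=\partial I$ shows that $\sigma_m(V_w\cap\partial I)=0$ for almost every $w$. Fix such a $w$. Since $h$ is upper semicontinuous, it remains to prove lower semicontinuity at $a_w$.

Let $0<\eta<1/2$ and $I_\eta=[\eta,1-\eta]^D$, and suppose that $\|A^+\|\,\|g-a_w\|_{C^1}\le\eta$. For $y\in V_w\cap I_\eta$, the map
\[
z\longmapsto A^+(a_w-g)(y+z)=z-A^+g(y+z)
\]
sends the ball $\{z\in N:|z|\le\eta\}$ into itself and is $\eta$-Lipschitz. It has a fixed point, and there $g(y+z)=0$. So the projection of the zero set of $g$ onto $V_w$ contains $V_w\cap I_\eta$. By Lemma \ref{l:content}(b),
\[
h(g)\ge\sigma_m(V_w\cap I_\eta).
\]
By the choice of $w$, the right-hand side increases to $h(a_w)$ as $\eta\downarrow0$.
\end{proof}

\section{Proof of Theorem \ref{t:main}}\label{sec:proof}

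Replacing $X$ by $X-u$, we assume $u=0$. A \emph{box} is a product of compact intervals, possibly degenerate. Fix a box $R\subset T$, an integer $n\ge1$ and a continuous function $\chi:\CC\to[0,1]$ such that $\chi(f)=0$ whenever $\sup_R\|f'\|>n$. The first three steps show that
\begin{equation}\label{e:cut}
\E\big(\chi(X)\,\sigma_m(\lev_0(R))\big)=\int_R\E\big(\chi(X)\Delta(t)\s X(t)=0\big)\,p_{X(t)}(0)\,dt .
\end{equation}

\medskip\noindent\emph{Step 1: small cubes.}
For $t\in\R^D$ and $0<\eps\le1$, set
\[
q_\eps(t)=\eps^{-D}\,\E\Big(\chi(X)\,\kappa\big(\lev_0(R)\cap(t+\eps I)\big)\Big).
\]
Apply Proposition \ref{p:cubes} to $K=\lev_0(R)$. Its middle term tends to $\sigma_m(K)$ as $\eps\to0$ and never exceeds this limit. Fubini's theorem and Fatou's lemma therefore give
\begin{equation}\label{e:limit}
\E\big(\chi(X)\,\sigma_m(\lev_0(R))\big)=\lim_{\eps\to0}\int_{\R^D}q_\eps(t)\,dt .
\end{equation}

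\medskip\noindent\emph{Step 2: domination.}
If $R\cap(t+\eps I)$ is empty, then $q_\eps(t)=0$. Otherwise fix a point $s$ of this convex set. If $X$ has a zero in the set and $\chi(X)\ne0$, the mean value inequality gives $|X(s)|\le n\eps\sqrt D$. Hence, by (ii),
\[
q_\eps(t)\le\eps^{m-D}\kappa(I)\,\P\{|X(s)|\le n\eps\sqrt D\}\le\kappa(I)\,C_R\,\alpha_d\,(n\sqrt D)^d .
\]
So the functions $q_\eps$ are uniformly bounded and vanish outside the bounded set $R-I$. They tend to $0$ at each point outside $R$, and $\lambda_D(\partial R)=0$. By \eqref{e:limit} and dominated convergence, it suffices to show that $q_\eps(t)$ tends to the integrand of \eqref{e:cut} at every interior point $t$ of $R$. This will also show that the integrand is measurable.

\medskip\noindent\emph{Step 3: blow-up.}
Fix such a point $t$, and $\eps_0\in(0,1]$ with $t+\eps_0I\subset R$. For $f\in\CC$ and $x\in I$, put
\[
f_\eps(x)=\frac{f(t+\eps x)-f(t)}{\eps}\quad(0<\eps\le\eps_0),\qquad f_0(x)=f'(t)x .
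\]
Since $f_\eps(0)=0$ and $f_\eps'(x)=f'(t+\eps x)$, the map $(\eps,f)\mapsto f_\eps$ is continuous from $[0,\eps_0]\times\CC$ to $C^1(I,\R^d)$. By scaling,
\[
\kappa\big(\lev_0(R)\cap(t+\eps I)\big)=\eps^m\,h\big(\eps^{-1}X(t)+X_\eps\big).
\]
Condition on $X(t)=v$ and substitute $v=\eps w$. As $m+d=D$, the powers of $\eps$ cancel:
\begin{equation}\label{e:blow}
q_\eps(t)=\int_{\R^d}\E\big(\chi(X)\,h(w+X_\eps)\s X(t)=\eps w\big)\,p_{X(t)}(\eps w)\,dw .
\end{equation}
The integrand is at most $\kappa(I)C_R$. It vanishes for $|w|>n\sqrt D$, because $\sup_I|f_\eps|\le n\sqrt D$ when $\chi(f)\neq0$.

Let $\eps\to0$ with $w$ fixed. By (iii) and the continuity of $(\eps,f)\mapsto f_\eps$, the law of $(f,f_\eps)$ under $P_{t,\eps w}$ converges weakly to the law of $(f,f_0)$ under $P_{t,0}$. Recall the mapping theorem \cite[Theorem 2.7]{Billingsley}: under weak convergence, the integrals of a bounded Borel function converge if its discontinuity set is null for the limit law. We apply it to $(f,g)\mapsto\chi(f)h(w+g)$. The set
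\[
\{(w,f)\in\R^d\times\CC: h\text{ is discontinuous at }w+f_0\}
\]
is Borel, and for each $f$ its section is $\lambda_d$-null by Proposition \ref{p:affine}. By Fubini's theorem, for almost every $w$ its section is $P_{t,0}$-null, and for these $w$ the mapping theorem applies. Moreover $p_{X(t)}(\eps w)\to p_{X(t)}(0)$. Dominated convergence in \eqref{e:blow} now gives
\begin{align*}
\lim_{\eps\to0}q_\eps(t)&=p_{X(t)}(0)\int_{\R^d}\E\big(\chi(X)\,h(w+X_0)\s X(t)=0\big)\,dw\\
&=p_{X(t)}(0)\,\E\big(\chi(X)\Delta(t)\s X(t)=0\big).
\end{align*}
The last equality is Fubini's theorem and \eqref{e:affine} with $A=X'(t)$. This proves \eqref{e:cut}.

\medskip\noindent\emph{Step 4: Borel sets.}
Take for $\chi$ the function
\[
\chi_n(f)=\min\big\{1,\ (n-\textstyle\sup_R\|f'\|)^+\big\}.
\]
Both sides of \eqref{e:cut} are then finite, since the right-hand side is at most $n^dC_R\lambda_D(R)$. Consider the Borel sets $B\subset R$ for which $\chi_n(X)\sigma_m(\lev_0(B))$ is measurable and \eqref{e:cut} holds with $B$ in place of $R$. They include every box contained in $R$, because $\chi_n$ is an admissible cutoff for such a box. They are stable under increasing unions and, by finiteness, under proper differences. By Dynkin's $\pi$-$\lambda$ theorem, they are all the Borel subsets of $R$.

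As $n\to\infty$ we have $\chi_n\uparrow1$, and monotone convergence gives \eqref{e:main} for $B\subset R$. Finally, every Borel subset of $T$ is a countable disjoint union of Borel sets, each contained in a box inside $T$. Summing over these sets completes the proof. \qed

\section{Some extensions and applications}

The cutoff in \eqref{e:cut} may depend on the whole path, so the same identity yields the formula with weights. For comparison, \cite[Theorem 6.1]{AAL} treats lower semicontinuous weights depending on an auxiliary field, and \cite{MS} treats measurable weights when the level is a.s.\ regular.

\begin{thm}[Borel weights]\label{t:weights}
Assume (i)--(iii). For every $u\in\R^d$ and every Borel function $\varphi:T\times\CC\to[0,\infty]$,
\[
\E\int_{\lev_u(T)}\varphi(t,X)\,d\sigma_{D-d}(t)=\int_T\E\big(\varphi(t,X)\Delta(t)\s X(t)=u\big)\,p_{X(t)}(u)\,dt .
\]
\end{thm}

\begin{proof}
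Let $u=0$, and fix $R$ and $\chi_n$ as in Step 4. Let $R'\subset R$ be a box and $O\subset\CC$ an open set. Choose continuous functions $0\le\psi_k\uparrow\ind_O$, apply \eqref{e:cut} to $R'$ and $\psi_k\chi_n$, and let $k\to\infty$. This gives the formula for $\varphi=\chi_n\ind_G$ with $G=R'\times O$.

These products form a $\pi$-system that contains $R\times\CC$ and generates its Borel sets. As in Step 4, the formula and the measurability of its integrands extend to all Borel sets $G\subset R\times\CC$. Letting $n\to\infty$ and decomposing $T$ as before, we obtain the formula for all Borel indicators. Linearity and monotone convergence finish the proof.
\end{proof}

The weak Bulinskaya condition, from which the proof in \cite{AAL} starts, is now a consequence of the formula.

\begin{cor}\label{c:buli}
Assume (i)--(iii) and fix $u\in\R^d$. Then a.s.
\[
\sigma_{D-d}\big(\{t\in T: X(t)=u,\ \Delta(t)=0\}\big)=0 .
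\]
\end{cor}

\begin{proof}
In Theorem \ref{t:weights} take $\varphi(t,f)=\ind_{\{J(f'(t))=0\}}$. The right-hand side is zero.
\end{proof}

\begin{rem}
In \cite[Proposition 2.2]{AAL} this conclusion is obtained from a bound on the densities alone, without (iii). We neither use nor reprove that more general statement.
\end{rem}

\section{Example: Gaussian fields}

Theorem \ref{t:main} has the same hypotheses as its counterpart in \cite{AAL}, so it applies to the same models. We recall the usual verification in the Gaussian case.

Let $X$ be Gaussian, with $C^1$ paths and with $\operatorname{Var}(X(t))$ invertible for every $t$. For jointly Gaussian variables, a.s.\ convergence implies convergence in $L^2$, so $X$ is also $C^1$ in quadratic mean. In particular $\det\operatorname{Var}(X(t))$ is continuous and positive, which gives (ii). Fix $t$ and write
\[
X(s)=Y(s)+\Gamma(s)X(t),\qquad \Gamma(s)=\operatorname{Cov}(X(s),X(t))\operatorname{Var}(X(t))^{-1}.
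\]
Here $\Gamma$ is $C^1$, and $Y$ is independent of $X(t)$. We may take for $P_{t,v}$ the law of $Y+\Gamma v$, which gives (iii). Hence \eqref{e:main} holds at every level.

The law of $X'(t)$ given $X(t)=u$ is Gaussian, with mean and covariance continuous in $t$. Both sides of \eqref{e:main} are therefore finite when $B$ is compact, and we recover \cite[Theorem 2.2]{AAL}.

\end{document}
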